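\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sps}[1]{^{(#1)}}
\newcommand{\T}{\mathsf{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{Robust Mean Estimation on Highly Incomplete Data:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Reingold showed that a $d$-dimensional mean can be estimated in nearly-linear time, with optimal dimension-independent error, from $N$ examples of which $\varepsilon N$ are corrupted and each coordinate is visible in only $\gamma N$. We give a short proof of their two main theorems. We hash the examples into so few buckets that only a small constant fraction of each column remains missing. Filling these entries with a guess is then a small perturbation of a clean dataset, and each call to a complete-data estimator halves the error bound of the guess, up to the optimal error. For distributions with bounded covariance the proof also gives sub-Gaussian rates, which Hu and Reingold left open.
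\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a survey with $d$ questions, in which every respondent answers only a handful and a few respondents answer maliciously. We would like to recover the average answer to all the questions at once. Treating the questions one at a time gives an $L_2$ error that grows with $d$, because it ignores the fact that the same few respondents are responsible for all the bad answers.

For complete data, a line of work beginning with \citet{dkklms} and \citet{lrv} removed this dependence on $d$, eventually in nearly-linear time \citep{cdg,dhl}. \citet{hr} extended these guarantees to data in which most entries are missing. Their algorithm fills the missing entries using a guess of the mean, runs a complete-data estimator, and repeats. The delicate part is to show that the guess improves. Since most entries come from the guess itself, the filled data are centered far from the true mean. Their analysis tracks this moving center in a weighted norm, and it controls the cross terms through one extra deterministic condition for each coordinate.

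In this work, we show that this analysis can be avoided. Hashing the examples into a \emph{small} constant times $\gamma N$ buckets leaves at most a $\tau$ fraction of each column missing, where $\tau$ is a constant of our choice. Filling these entries with a guess $\nu$ in place of the true mean $\mu$ moves the rows by at most $\sqrt\tau\,\|\nu-\mu\|_2$ in root mean square. By Cauchy--Schwarz, such a perturbation costs a complete-data estimator only a constant times its size. Hence the next guess $\nu'$ satisfies
\[
\|\nu'-\mu\|_2\le O(\text{optimal error})+O(\sqrt\tau)\,\rho
\qquad\text{whenever }\|\nu-\mu\|_2\le\rho,
\]
and for small $\tau$ this is a contraction.

\subsection{Corruption Model}
\label{sec:model}

We work in the model of \citet{hr}. Fix a class $\cH$ of distributions on $\R^d$. A possibly randomized adversary produces $X\sps1,\dots,X\sps N\in(\R\cup\{*\})^d$ in four steps.
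\begin{enumerate}
\setlength{\itemsep}{0pt}
\item It picks the sets $P\sps1,\dots,P\sps N\subseteq[d]$ of coordinates that will be visible.
\item It picks $\cD\sps1,\dots,\cD\sps N\in\cH$ with a common mean $\mu$. The examples $X\sps i\sim\cD\sps i$ are then drawn independently.
\item Having seen the draws, it replaces up to $\varepsilon N$ of the pairs $(X\sps i,P\sps i)$ by arbitrary ones.
\item Each entry $X\sps i_j$ with $j\notin P\sps i$ is replaced by $*$.
\end{enumerate}
The result is an \emph{$\varepsilon$-corrupted dataset}. It is \emph{$\gamma$-complete} if $\Gamma_j:=\{i:X\sps i_j\ne *\}$ has at least $\gamma N$ elements for every $j$. The algorithm knows $\cH$, $\varepsilon$, $\gamma$ and a failure probability $\delta$, and its coins are independent of the data.

\subsection{Our Results}
\label{sec:results}

Both theorems assume that, for a sufficiently large absolute constant $C_0$,
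\begin{equation}
\label{eq:assume}
C_0\varepsilon\le\gamma\le1,\qquad \delta\in(0,1/2),\qquad \gamma N\ge C_0\log(d/\delta).
\end{equation}
We say that an algorithm \emph{achieves error $\mathsf{err}$} if, against every adversary, the probability that the dataset is $\gamma$-complete and the output is more than $\mathsf{err}$ away from $\mu$ in $L_2$ norm is at most $\delta$.

\begin{theorem}
\label{thm:subgaussian}
Assume \eqref{eq:assume}, and let $\cH$ be the class $\cH_1(\eta)$ of $1$-sub-Gaussian distributions with covariance $\eta^2I$. There is an $\widetilde O(Nd\log(1/\delta))$-time algorithm that achieves error
\[
O\Big(\sqrt{(d+\log(1/\delta))/\gamma N+(\varepsilon/\gamma)^2\log(\gamma/\varepsilon)}\Big).
\]
\end{theorem}

\begin{theorem}
\label{thm:variance}
Assume \eqref{eq:assume}, and let $\cH$ be the class $\cH_2$ of distributions with covariance $\Sigma\preceq I$. There is an $\widetilde O(Nd\log(1/\delta))$-time algorithm that achieves error
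\[
O\Big(\sqrt{(d+\log(1/\delta))/\gamma N+\varepsilon/\gamma}\Big).
\]
\end{theorem}

For large $N$ these errors become $O((\varepsilon/\gamma)\sqrt{\log(\gamma/\varepsilon)})$ and $O(\sqrt{\varepsilon/\gamma})$. Theorem~\ref{thm:subgaussian} is Theorem~1 of \citet{hr}. Theorem~\ref{thm:variance} implies their Theorem~2, which has $d\log(d/\delta)$ in place of $d+\log(1/\delta)$. This improvement is the first of the open questions they list.

\paragraph{What is simplified.}
The core of the original proof (Section~3.2 and Appendix~C there) is replaced by Lemma~\ref{lm:perturb} and one paragraph of the proof of Theorem~\ref{thm:deterministic}. We need no weighted norm, no moving center, and no per-coordinate conditions. The only property required of the clean data is the usual stability condition for \emph{complete} data. The initial guess needs no probabilistic analysis of its own, and the bounded-covariance case needs no concentration inequality for vectors or matrices.

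\paragraph{What is quoted.}
Like the original proof, ours calls a nearly-linear time estimator for complete data. We quote it from \citet{dkpp}, whose formulation spares us the task of extracting one from \citet{dhl}; that saving is theirs. We also use the Chernoff bound and two standard sub-Gaussian tail bounds, stated in Section~\ref{sec:prelim}. None of these results involves missing entries.

\subsection{Other Related Works}

Iterated filling, padding with Gaussian noise, starting from the median, and random hashing all come from \citet{hr}. They hash into a \emph{large} constant times $\gamma N$ buckets, which makes $\gamma$ a small constant. They also prove that hashing cannot remove all the missing entries without a super-constant loss. We only need it to remove most of them.

The closest later work is by \citet{mvbwr}, who study contaminated data whose entries are missing completely at random. They apply iterated filling to averages over random blocks, and the idea that large blocks dampen the influence of the guess appears there. Their bound adapts to the covariance and to unequal observation rates. However, they use fresh examples in each round, so their sampling error carries the number of rounds as a factor, and their result covers neither adversarial patterns $P\sps i$ nor the rate in Theorem~\ref{thm:subgaussian}. Our contraction step is deterministic, so the same examples serve in every round.

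Robustness to outliers combined with small perturbations of every example was studied by \citet{ngs} and \citet{pp}. Lemma~\ref{lm:perturb} is an elementary mean-square case of the principle, due to \citet{pp}, that stability-based estimators tolerate such perturbations. Averaging in buckets before a robust estimator is a known route to sub-Gaussian rates \citep{dl,dkp}. Lemma~\ref{lm:variance} is a version of \citet[Proposition~B.1]{csv} for non-identical distributions, and its proof is their application of the barrier method of \citet{bss}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Sub-Gaussian Distributions}

A random vector $X$ with mean $\mu$ is \emph{$\sigma^2$-sub-Gaussian} if $\E\exp(v^\T(X-\mu))\le\exp(\sigma^2\|v\|_2^2/2)$ for all $v$. Its covariance is then at most $\sigma^2I$, so $\eta\le1$ in Theorem~\ref{thm:subgaussian}.

There is an absolute constant $C\ge1$ with the following property. Let $W_1,\dots,W_t\in\R^d$ be independent $2$-sub-Gaussian vectors with mean $0$ and covariance $I$, and let $u>0$. With probability at least $1-3e^{-u}$,
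\begin{equation}
\label{eq:tails}
\Big\|\sum_{b=1}^t W_b\Big\|_2\le C\sqrt{t(d+u)},\qquad
\Big\|\sum_{b=1}^t (W_bW_b^\T-I)\Big\|_\op\le C\Big(\sqrt{t(d+u)}+d+u\Big).
\end{equation}
The first bound is the main theorem of \citet{hkz}, applied to the $2t$-sub-Gaussian vector $\sum_bW_b$. The second is the form in which \citet[Theorem~4.6.1]{vershynin} is proved. Neither requires identical distributions.

\subsection{Other Notations}

We write $[n]=\{1,\dots,n\}$, and $\E_S$ for the average over the indices $b$ in a set $S\subseteq[n]$. The norm $\|\cdot\|_\op$ is the spectral norm, logarithms are natural, and $\widetilde O$ hides factors polylogarithmic in the size of the dataset.

\section{Estimation under Deterministic Conditions}
\label{sec:deterministic}

In this section the data are fixed. We recall what is known for complete data, and then extend it to data with few missing entries in each column.

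\subsection{The Case of Complete Data}

\begin{definition}[stability; see \citealp{dkp}]
Let $\kappa\in(0,1/2)$ be such that $\kappa n$ is an integer, and let $\alpha\ge\kappa$. The rows $Z_1,\dots,Z_n\in\R^d$ are \emph{$(\kappa,\alpha)$-stable} with respect to $\theta$ if every $S\subseteq[n]$ of size $(1-\kappa)n$ satisfies
\[
\|\E_S(Z_b-\theta)\|_2\le\alpha,\qquad
\|\E_S(Z_b-\theta)(Z_b-\theta)^\T-I\|_\op\le\alpha^2/\kappa.
\]
\end{definition}

\begin{theorem}[{\citealp[Theorem~3.2 of the arXiv version]{dkpp}}]
\label{thm:complete}
There is an absolute integer constant $A\ge4$ with the following property. Let $\kappa\le1/A$, and suppose that $n$ rows in $\R^d$ can be made $(\kappa,\alpha)$-stable with respect to an unknown $\theta$ by changing at most $\kappa n/A$ of them. Given the rows, $\kappa$, $\alpha$ and $\zeta\in(0,1)$, an algorithm running in time $nd\operatorname{polylog}(nd/\zeta)$ returns a point within distance $A\alpha$ of $\theta$ with probability at least $1-\zeta$.
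\end{theorem}

We have merged the absolute constants of the original statement into $A$. That statement defines stability through reweightings that keep a $1-\kappa$ fraction of the mass. Our definition implies theirs, since after normalization each such reweighting is a convex combination of uniform distributions on sets of size $(1-\kappa)n$.

\subsection{Halving the Error When Few Entries are Missing}

Stability degrades gracefully when all the rows move a little.

\begin{lemma}
\label{lm:perturb}
If $Z_1,\dots,Z_n$ are $(\kappa,\alpha)$-stable with respect to $\theta$ and $\frac1n\sum_b\|U_b\|_2^2\le r^2$, where $r\ge0$, then the rows $Z_b+U_b$ are $(\kappa,\alpha+2r)$-stable with respect to $\theta$.
\end{lemma}

\begin{proof}
Take $\theta=0$ and fix $S$ of size $(1-\kappa)n\ge n/2$. Then $\E_S\|U_b\|_2^2\le2r^2$, so the mean over $S$ moves by at most $2r$. For a unit vector $v$, stability and $\alpha\ge\kappa$ give
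\begin{equation}
\label{eq:second}
\E_S(v^\T Z_b)^2\le1+\alpha^2/\kappa\le2\alpha^2/\kappa^2 .
\end{equation}
By Cauchy--Schwarz,
\[
\big|\E_S(v^\T(Z_b+U_b))^2-\E_S(v^\T Z_b)^2\big|\le\frac{4\alpha r}{\kappa}+2r^2\le\frac{(\alpha+2r)^2-\alpha^2}{\kappa}.\qedhere
\]
\end{proof}

We represent incomplete data by rows $Y_1,\dots,Y_n\in\R^d$ together with diagonal $0/1$ matrices $M_1,\dots,M_n$, whose ones \emph{mark} the missing entries. For a guess $\nu\in\R^d$, the \emph{filled rows} are
\[
Y_b(\nu):=Y_b+M_b\nu .
\]
From now on $\tau:=1/(4A)^2$.

\begin{theorem}
\label{thm:deterministic}
Let $\kappa\le1/A$ and $e^{-n}\le\delta<1/2$. Suppose that
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(i)] every coordinate is marked in at most $\tau n$ rows;
\item[(ii)] for some unknown $\theta$, the rows $Y_b(\theta)$ can be made $(\kappa,\alpha)$-stable with respect to $\theta$ by changing at most $\kappa n/A$ of them.
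\end{enumerate}
Given the $Y_b$, the $M_b$, $\kappa$, $\alpha$ and $\delta$, we can compute in time $\widetilde O(nd\log(1/\delta))$ a point that is within distance $9A\alpha$ of $\theta$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Let $Z_1,\dots,Z_n$ be the stable rows provided by (ii).

\emph{Initial guess.} Let $\nu$ be the coordinate-wise median of $Y_1,\dots,Y_n$. Every index $b$ lies in some set $S$ of size $(1-\kappa)n$, so \eqref{eq:second} and $\kappa\ge1/n$ give $\|Z_b-\theta\|_2^2\le2n^3\alpha^2$. In each column, $Y$ and $Z$ agree in at least $(1-\tau-\kappa/A)n>n/2$ entries. Hence $\|\nu-\theta\|_2\le\rho_0:=\alpha\sqrt{2n^3d}$.

\emph{One round.} Suppose $\|\nu-\theta\|_2\le\rho$, and put $U_b:=M_b(\nu-\theta)$. By (i),
\[
\frac1n\sum_{b=1}^n\|U_b\|_2^2\le\tau\rho^2=\Big(\frac{\rho}{4A}\Big)^2,
\]
so by Lemma~\ref{lm:perturb} the rows $Z_b+U_b$ are $(\kappa,\alpha+\rho/(2A))$-stable with respect to $\theta$. They differ from the rows $Y_b(\nu)=Y_b(\theta)+U_b$ in at most $\kappa n/A$ places. Applied to the rows $Y_b(\nu)$, Theorem~\ref{thm:complete} therefore returns a new guess within distance
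\[
\rho':=A\alpha+\rho/2
\]
of $\theta$. After $T=\lceil\log_2(2n^3d)\rceil$ rounds the bound is at most $2A\alpha+2^{-T}\rho_0\le3A\alpha$. With $\zeta=1/(10T)$, all rounds succeed with probability at least $9/10$, in total time $\widetilde O(nd)$.

\emph{Confidence.} Repeat the procedure $O(\log(1/\delta))$ times. With probability at least $1-\delta$, more than half of the results are within $3A\alpha$ of $\theta$. In that case some result is within $6A\alpha$ of more than half of the results, and any such result is within $9A\alpha$ of $\theta$. Finding one takes time $O(d\log^2(1/\delta))\le O(nd\log(1/\delta))$.
\end{proof}

\section{Pre-processing via Hashing}
\label{sec:hashing}

We now turn an $\varepsilon$-corrupted dataset into an input for Theorem~\ref{thm:deterministic}. The construction has two integer parameters $n,m\ge1$, and the vector to be estimated is $\theta:=\sqrt m\,\mu$.

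Throw the $N$ examples independently and uniformly into $n$ buckets. For each bucket $b$ and coordinate $j$, proceed as follows. If the bucket holds at least $m$ examples of $\Gamma_j$, \emph{select} the $m$ with the smallest indices, and let the $j$-th entry of $Y_b$ be the sum of their $j$-th entries divided by $\sqrt m$. Otherwise set this entry to $0$ and mark it in $M_b$. When $\cH=\cH_1(\eta)$, we also draw independent standard Gaussians $g_{bj}$, and add $g_{bj}$ to each marked entry and $\sqrt{1-\eta^2}\,g_{bj}$ to each unmarked entry.

The first lemma gives condition (i). Let $K:=16/\tau$.

\begin{lemma}
\label{lm:hash}
Fix a $\gamma$-complete dataset, and assume $Kmn\le\gamma N$. With probability at least $1-de^{-n}$, every coordinate is marked in at most $\tau n$ rows.
\end{lemma}

\begin{proof}
If coordinate $j$ is marked more often, then some set $B$ of more than $\tau n$ buckets receives fewer than $m|B|$ examples of $\Gamma_j$. For fixed $j$ and $B$, the number received is binomial with mean at least $Km|B|\ge2m|B|$. By the Chernoff bound, it is below half its mean with probability at most $e^{-Km|B|/8}\le e^{-2n}$. There are at most $d2^n$ pairs $(j,B)$.
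\end{proof}

For condition (ii), repeat the construction on the dataset that we would have seen had the adversary skipped step~3, using the same buckets and the same $g_{bj}$. Fill the resulting rows with $\theta$, and call them the \emph{clean rows} $Z_1,\dots,Z_n$. A bucket without corrupted examples is processed identically both times, so
\begin{equation}
\label{eq:agree}
Y_b(\theta)=Z_b\quad\text{for all but at most $\lfloor\varepsilon N\rfloor$ indices $b$.}
\end{equation}

\begin{lemma}
\label{lm:clean}
Condition on the buckets and on the sets and distributions picked in steps 1 and 2. Then the vectors $W_b:=Z_b-\theta$ are independent with mean $0$. If $\cH=\cH_2$, they have covariance at most $I$. If $\cH=\cH_1(\eta)$ and $m=1$, they have covariance $I$ and are $2$-sub-Gaussian.
\end{lemma}

\begin{proof}
In this proof all objects refer to the uncorrupted data. Let $Q_i$ be the diagonal projection onto the coordinates for which example $i$ is selected. The conditioning fixes the $Q_i$ and the $M_b$. With sums ranging over the examples in bucket $b$, we have $\sum_iQ_i=m(I-M_b)$, and therefore
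\[
W_b=\frac1{\sqrt m}\sum_iQ_i(X\sps i-\mu)+\xi_b ,
\]
where $\xi_b$ is the added noise, if any. Different buckets involve different examples, which gives independence. For $\cH_2$ the covariance is at most $\frac1m\sum_iQ_i\preceq I$. For $\cH_1(\eta)$ and $m=1$ it equals $\eta^2(I-M_b)+(1-\eta^2)(I-M_b)+M_b=I$, and
\[
\log\E\exp(v^\T W_b)\le\tfrac12\sum_i\|Q_iv\|_2^2+\tfrac12\|v\|_2^2\le\|v\|_2^2.\qedhere
\]
\end{proof}

\section{Finite Sample Concentration}
\label{sec:concentration}

It remains to show that the clean rows are stable, or nearly so. This is a question about complete, independent vectors, and known arguments answer it. We include them in Appendices~\ref{app:subgaussian} and~\ref{app:variance} because our rows are not identically distributed. In both lemmas, $\kappa\in(0,1/2)$ and $\kappa n$ is an integer.

\begin{lemma}
\label{lm:subgaussian}
Let $W_1,\dots,W_n$ be independent $2$-sub-Gaussian vectors with mean $0$ and covariance $I$, and let $L>0$. With probability at least $1-6e^{-L}$, they are $(\kappa,\alpha)$-stable with respect to $0$ for
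\[
\alpha=4C\Big(\sqrt{(d+L)/n}+\kappa\sqrt{\log(e/\kappa)}\Big).
\]
\end{lemma}

\begin{lemma}
\label{lm:variance}
Let $W_1,\dots,W_n$ be independent with $\E W_bW_b^\T\preceq I$, and let $q\in[n]$. With probability at least $1-e^{-q}$, they can be made $(\kappa,\alpha)$-stable with respect to $0$ by changing at most $q$ of them, for
\[
\alpha=2e\sqrt{(n+d)/q}.
\]
\end{lemma}

We can now state the algorithm and prove the main theorems.

\begin{algorithm}[h]
$L\gets\lceil\log(8d/\delta)\rceil$ and $q\gets\max\{\lfloor\varepsilon N\rfloor,L\}$\;
\eIf{$\cH=\cH_1(\eta)$}
{$m\gets1$, \ $n\gets\lfloor\gamma N/K\rfloor$, \ $\kappa\gets Aq/n$, \ and $\alpha$ as in Lemma~\ref{lm:subgaussian}\;}
{$n\gets2A^2q$, \ $m\gets\lfloor\gamma N/(Kn)\rfloor$, \ $\kappa\gets1/A$, \ and $\alpha$ as in Lemma~\ref{lm:variance}\;}
Hash the examples as in Section~\ref{sec:hashing} to obtain the $Y_b$ and $M_b$\;
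Compute $\hat\theta$ by Theorem~\ref{thm:deterministic} with failure probability $\delta/8$, and return $\hat\theta/\sqrt m$\;
\caption{Hash, then fill and re-estimate}
\label{alg}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:subgaussian} and~\ref{thm:variance}]
For $C_0$ large enough, \eqref{eq:assume} gives $\gamma N\ge2KA^2q$. In both branches of Algorithm~\ref{alg} we then have
\[
m\ge1,\qquad n\ge q\ge L,\qquad\kappa\le1/A,\qquad\gamma N/(2K)\le mn\le\gamma N/K,
\]
and $\kappa n$ is an integer. Hashing takes time $O(Nd)$, so the total time is $\widetilde O(Nd\log(1/\delta))$. (We stop the algorithm if it exceeds this budget on an input that violates (i) or (ii).)

By Lemma~\ref{lm:hash}, the probability that the dataset is $\gamma$-complete and (i) fails is at most $de^{-L}\le\delta/8$. For (ii) we do not condition on $\gamma$-completeness. By \eqref{eq:agree}, changing $q$ of the rows $Y_b(\theta)$ gives the clean rows, and Lemma~\ref{lm:clean} lets us apply the two lemmas above to these. For $\cH_1(\eta)$ no further change is needed, and $\kappa n/A=q$. For $\cH_2$ we change $q$ more rows, and $\kappa n/A=2q$. So (ii) fails with probability at most $6e^{-L}\le6\delta/8$. Together with the failure probability of Theorem~\ref{thm:deterministic}, this shows that the algorithm achieves error $9A\alpha/\sqrt m$.

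To evaluate this error, note that $d+L=O(d+\log(1/\delta))$. For $\cH_2$,
\[
\frac{\alpha^2}{m}=O\Big(\frac{n+d}{mn}\Big)=O\Big(\frac{\varepsilon N+L+d}{\gamma N}\Big),
\]
which proves Theorem~\ref{thm:variance}. For $\cH_1(\eta)$ we have $m=1$ and $\alpha^2=O((d+L)/\gamma N+\kappa^2\log(e/\kappa))$. If $q=L$, the last term is at most $\kappa=O(L/\gamma N)$. Otherwise $\varepsilon/\gamma\le\kappa=O(\varepsilon/\gamma)$, and the last term is $O((\varepsilon/\gamma)^2\log(\gamma/\varepsilon))$. This proves Theorem~\ref{thm:subgaussian}.
\end{proof}

\section{Conclusions and Future Research}

After hashing, missing entries act as a small perturbation of a complete dataset, and any estimator with the guarantee of Theorem~\ref{thm:complete} can remove their effect by iteration. As in \citet{hr}, the constant $C_0$ is left unoptimized, and in our proof it is large. It would be interesting to find an equally short argument that works for every fixed ratio $\gamma/\varepsilon>2$, or one that applies to list decoding.

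\appendix

\section{Proof of Lemma~\ref{lm:subgaussian}}
\label{app:subgaussian}

\begin{proof}
Let $a:=\alpha/(4C)$, so that $a\ge\kappa$. Apply \eqref{eq:tails} to the index set $J=[n]$ with $u=L$, and to every $J\subseteq[n]$ of size $\kappa n$ with $u=L+\kappa n\log(e/\kappa)$. There are at most $(e/\kappa)^{\kappa n}$ sets of the second kind, so the total failure probability is at most $6e^{-L}$. In both cases $|J|(d+u)\le n^2a^2$ and $d+u\le na^2/\kappa$. Hence every such $J$ satisfies
\[
\Big\|\sum_{b\in J}W_b\Big\|_2\le Cna,\qquad
\Big\|\sum_{b\in J}(W_bW_b^\T-I)\Big\|_\op\le C(na+na^2/\kappa)\le2Cna^2/\kappa .
\]
A sum over a set $S$ of size $(1-\kappa)n$ is the difference of two of these sums. Dividing by $|S|\ge n/2$ gives the bounds $4Ca=\alpha$ and $8Ca^2/\kappa\le\alpha^2/\kappa$.
\end{proof}

\section{Proof of Lemma~\ref{lm:variance}}
\label{app:variance}

\begin{proof}
Let $R:=2e^2n/q$. We scan the vectors in order and replace some of them by $0$. Writing $W'_b$ for the results, we maintain the invariant
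\[
B_b:=R(d+b)I-\sum_{c\le b}W'_c(W'_c)^\T\succ0,\qquad\tr B_b^{-1}\le1/R ,
\]
which holds for $b=0$. Given $B_{b-1}$, put $H:=(B_{b-1}+RI)^{-1}$. Applying $\frac1{x+R}+\frac R{(x+R)^2}\le\frac1x$ to the eigenvalues of $B_{b-1}$ gives $\tr H+R\tr H^2\le1/R$. We keep $W_b$ if
\begin{equation}
\label{eq:keep}
W_b^\T HW_b+\frac{W_b^\T H^2W_b}{R\tr H^2}<1,
\end{equation}
and replace it by $0$ otherwise. In either case \eqref{eq:keep} holds for $w:=W'_b$. So $B_b=H^{-1}-ww^\T\succ0$, and the Sherman--Morrison formula gives
\[
\tr B_b^{-1}=\tr H+\frac{w^\T H^2w}{1-w^\T Hw}\le\tr H+R\tr H^2\le1/R .
\]

Given the earlier vectors, the left side of \eqref{eq:keep} has expectation at most $\tr H+1/R\le2/R$. By Markov's inequality, $W_b$ is replaced with conditional probability at most $2/R$. So $q$ or more vectors are replaced with probability at most $\binom nq(2/R)^q\le e^{-q}$.

Finally, $B_n\succ0$ implies that $\E_SW'_b(W'_b)^\T\preceq2R(d+n)I/n=\alpha^2I$ whenever $|S|\ge n/2$. Since $\alpha\ge1$, this matrix is within $\alpha^2\le\alpha^2/\kappa$ of $I$ in spectral norm, and $\|\E_SW'_b\|_2\le\alpha$ by Cauchy--Schwarz.
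\end{proof}

\end{document}
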